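\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[Negative ions at threshold: a short proof]{A short proof that negative ions have\\ ground states at the binding threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An atom with $N$ electrons stops binding its last electron when the nuclear charge is lowered to a critical value $Z_c$. Bellazzini, Frank, Lieb and Seiringer proved that a ground state still exists at $Z_c$ if $Z_c<N-K$, where $K$ counts the electrons whose removal costs no energy. We give a short proof of their theorem. It rests on a one-body lower bound with a screened Coulomb potential, obtained by localizing on a single, fixed length scale. It also yields an explicit bound on the mean radius of the atom, uniformly up to the threshold.
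\end{abstract}

\maketitle

\section{Introduction and main result}

Consider $N\geq 2$ non-relativistic electrons in the field of a static point nucleus of charge $Z>0$. In suitable units their Hamiltonian is
\begin{equation}\label{eq:hamZ}
\sum_{i=1}^N \left( p_i^2-\frac{Z}{|x_i|}\right)+\sum_{i<j}\frac{1}{|x_i-x_j|}\,,
\qquad p_i=-{\rm i}\nabla_i\,.
\end{equation}
It acts in the space $L^2_a(\R^{3N})$ of square integrable functions that change sign when two electrons are exchanged. (For spin, see Remark \ref{rem:symm}.) A ground state is an eigenfunction belonging to the bottom of the spectrum.

Ground states exist for $Z>N-1$, by a theorem of Zhislin \cite{Zh}, and do not exist for $N\geq 2Z+1$, by a theorem of Lieb \cite{Li}; see also Nam \cite{Na}. If $Z$ is treated as a real parameter, binding is therefore lost at some critical charge $Z_c$. There the lowest energy touches the essential spectrum, and the usual compactness argument no longer decides whether a ground state survives.

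M. and T. Hoffmann-Ostenhof and Simon \cite{HOS} showed that it does for two electrons in the singlet state. Other proofs for two electrons are given in \cite{FLS,HJL2}. Gridnev \cite{Gr} treated any $N$, provided that $N-2<Z_c<N-1$. The general result, Theorem \ref{binding} below, is due to Bellazzini, Frank, Lieb and Seiringer \cite{BFLS}. They build a partition of unity that selects the outer electrons one after another and tests the repulsion felt by each, and they combine it with a calculus lemma from \cite{FLS}. Hundertmark, Jex and Lange \cite{HJL1} derive decay estimates under the same hypothesis, and point out that existence follows from these by tightness. They use cut-offs depending on ratios of the ordered distances to the nucleus, together with an exponential weight that changes form from one region to another.

The purpose of this note is to give a simpler proof. We neither order the electrons nor compare their positions. The only localization records which electrons lie in one fixed ball, and the ground state enters through one test function.

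To state the theorem, we put $U=1/Z$ and rescale lengths. This turns \eqref{eq:hamZ} into $Z^2H_U^{(N)}$, where
\[
H_U^{(k)}=\sum_{i=1}^k\left(p_i^2-\frac1{|x_i|}\right)+\sum_{1\leq i<j\leq k}\frac{U}{|x_i-x_j|}\,.
\]
Let $E_U^{(k)}$ be the bottom of the spectrum of $H_U^{(k)}$ in $L_a^2(\R^{3k})$, and let $E_U^{(0)}=0$. As a function of $U>0$, the energy $E_U^{(k)}$ is finite and concave, hence continuous. By the HVZ theorem \cite{CFKS},
\begin{equation}\label{eq:mono}
E_U^{(k)}\leq E_U^{(k-1)}\,,
\end{equation}
and $H_U^{(k)}$ has a ground state whenever this inequality is strict. The sets of binding and of critical couplings are
\begin{align*}
\mathcal U^{(N)}&=\big\{U>0:\ E_U^{(N)}<E_U^{(N-1)}\big\}\,,\\
\mathcal U_c^{(N)}&=\big\{U>0:\ E_U^{(N)}=E_U^{(N-1)}\text{ and $U$ is a limit of points of }\mathcal U^{(N)}\big\}\,.
\end{align*}
Since $E_U^{(1)}=-1/4<E_U^{(0)}$, each $U_c\in\mathcal U_c^{(N)}$ determines an integer $1\leq K\leq N-1$ through
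\begin{equation}\label{eq:K}
E_{U_c}^{(N)}=E_{U_c}^{(N-1)}=\ldots=E_{U_c}^{(N-K)}<E_{U_c}^{(N-K-1)}\,.
\end{equation}

\begin{thm}[Ground state at threshold \cite{BFLS}]\label{binding}
Let $U_c\in\mathcal U_c^{(N)}$ and define $K$ by \eqref{eq:K}. If $U_c>\frac1{N-K}$, then $E_{U_c}^{(N)}$ is an eigenvalue of $H_{U_c}^{(N)}$ in $L^2_a(\R^{3N})$.
\end{thm}

\begin{remark}\label{rem:symm}
The proof below applies without change to bosons and to electrons with spin. Besides the HVZ theorem, it uses the statistics in two ways: $|\psi|^2$ is symmetric, and multiplication by a function that is symmetric in a group of variables preserves the statistics of that group.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The reduction to a uniform bound on the radius follows \cite{FLS,BFLS}. Freezing one electron and applying the variational principle to the others goes back to \cite{HH}. When $E_U^{(N-1)}<E_U^{(N-2)}$, which corresponds to $K=1$, a one-body inequality with a screened Coulomb tail was obtained for the density by Ahlrichs, M. and T. Hoffmann-Ostenhof and Morgan \cite{AHHM}; see \cite{Go} for its form at threshold. Testing the Schr\"odinger equation with a power of $|x_N|$ is the method of Benguria and Lieb \cite{Li}, and the second power was used by Nam \cite{Na}. The partition in Section \ref{sec:ims} is familiar from proofs of the HVZ theorem, see for instance \cite{Le}. What we add is the argument in Section \ref{sec:opineq}, which extracts screening from this crude partition for every $K$.
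\end{remark}

\section{Strategy of the proof}

We show that ground states cannot spread out as $U$ approaches $U_c$. Write $|x|_\infty=\max_i|x_i|$.

\begin{thm}[Bound on the mean radius]\label{main}
Let $1\leq K\leq N-1$ and $\delta,\theta>0$. There is a constant $C$, depending only on $N$, $\delta$ and $\theta$, such that if
\begin{equation}\label{eq:ass}
U\geq\frac1{N-K}+\delta
\qquad\text{and}\qquad
E_U^{(N-1)}\leq E_U^{(N-K-1)}-\theta\,,
\end{equation}
then every normalized ground state $\psi$ of $H_U^{(N)}$ satisfies
\begin{equation}\label{eq:main}
\int_{\R^{3N}}|x|_\infty\,|\psi|^2\,dx\leq C\,.
\end{equation}
\end{thm}

This contains the radius bound of \cite[Theorem 2.1]{BFLS}. Indeed, the inequalities of Jensen and Markov turn \eqref{eq:main} into $\langle\psi|\,|x|_\infty^{-1}|\psi\rangle\geq 1/C$ and $\int_{\{|x|_\infty<2C\}}|\psi|^2\,dx\geq1/2$.

\begin{proof}[Proof of Theorem \ref{binding}]
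Choose $U_n\in\mathcal U^{(N)}$ with $U_n\to U_c$, and normalized ground states $\psi_n$ of $H_{U_n}^{(N)}$. At $U=U_c$ both inequalities in \eqref{eq:ass} hold strictly if $\delta,\theta>0$ are small. By continuity they hold at $U_n$ for large $n$, so these $\psi_n$ satisfy \eqref{eq:main}. The hydrogen bound $\frac12p^2-|x|^{-1}\geq-\frac12$ and $E_{U_n}^{(N)}\leq0$ give $\|\nabla\psi_n\|^2\leq N$.

By Rellich's theorem a subsequence converges, weakly in $H^1$ and strongly in $L^2_{\rm loc}$, to an anti-symmetric function $\psi$. By \eqref{eq:main} the convergence is strong in $L^2$, so $\|\psi\|=1$. Hardy's inequality shows that $\psi/|x_i|$ and $\psi/|x_i-x_j|$ are in $L^2$. We may therefore pass to the limit in
\[
\langle\psi|H_{U_n}^{(N)}|\psi_n\rangle=E_{U_n}^{(N)}\langle\psi|\psi_n\rangle
\]
and obtain $\langle\psi|H_{U_c}^{(N)}|\psi\rangle=E_{U_c}^{(N)}$. Thus $\psi$ minimizes the energy and is a ground state.
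\end{proof}

Here and below, $\langle\,\cdot\,|H_U^{(k)}|\,\cdot\,\rangle$ denotes the sesquilinear form on all of $H^1(\R^{3k})$, with no symmetry imposed, and operator inequalities are meant in the sense of forms. For $\phi\in H^1$ and a real, bounded Lipschitz function $f$, the product rule gives the identity underlying the IMS formula \cite{CFKS},
\begin{equation}\label{eq:ims}
\langle f\phi|H_U^{(k)}|f\phi\rangle
=\operatorname{Re}\,\langle f^2\phi|H_U^{(k)}|\phi\rangle+\int|\nabla f|^2|\phi|^2\,dx\,.
\end{equation}

Theorem \ref{main} comes from the next lemma, which says that a distant electron sees a net repulsive charge.

\begin{lem}[Screening inequality]\label{opineq}
Let $1\leq K\leq N-1$ and $\delta,\theta>0$. There is an $R>0$, depending only on $N$, $\delta$ and $\theta$, such that \eqref{eq:ass} implies
\begin{equation}\label{eq:opineq}
H_U^{(N)}-E_U^{(N-1)}\geq p_N^2-\frac1{|x_N|}+\frac{1+\delta/2}{|x_N|+R}
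\end{equation}
on functions in $H^1(\R^{3N})$ that are anti-symmetric in $x_1,\ldots,x_{N-1}$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=|x_N|$ and $f=\min\{r,L\}$ with $L>0$. The equation $H_U^{(N)}\psi=E_U^{(N)}\psi$ holds in $L^2(\R^{3N})$, so \eqref{eq:ims} yields
\[
\langle f\psi|H_U^{(N)}-E_U^{(N)}|f\psi\rangle=\int|\nabla f|^2|\psi|^2\,dx\leq1\,.
\]
The function $f\psi$ is anti-symmetric in $x_1,\ldots,x_{N-1}$. Applying \eqref{eq:mono} and Lemma \ref{opineq}, and dropping $p_N^2$, we find
\[
1\geq\int\left(\frac{1+\delta/2}{r+R}-\frac1r\right)f^2|\psi|^2\,dx
\geq\frac\delta2\int\frac{f^2}{r}\,|\psi|^2\,dx-\left(1+\frac\delta2\right)R\,.
\]
The second step uses $\frac1{r+R}\geq\frac1r-\frac R{r^2}$ and $f\leq r$. Letting $L\to\infty$, we get by monotone convergence
\begin{equation}\label{eq:moment}
\int|x_N|\,|\psi|^2\,dx\leq\frac{2+(2+\delta)R}{\delta}\,.
\end{equation}
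Since $|\psi|^2$ is symmetric and $|x|_\infty\leq\sum_i|x_i|$, this proves \eqref{eq:main}.
\end{proof}

It remains to prove Lemma \ref{opineq}, which takes up the two short sections that follow.

\section{Localization in a fixed ball}\label{sec:ims}

Up to a small error, the energy is at least the ground state energy of as many electrons as there are in a large ball around the nucleus.

\begin{prop}[Counting electrons]\label{count}
Let $M\geq1$ and $U,R>0$. For $x\in\R^{3M}$ let $\nu(x)$ be the number of indices $j$ with $|x_j|<R$. Then every anti-symmetric $\phi\in H^1(\R^{3M})$ satisfies
\[
\langle\phi|H_U^{(M)}|\phi\rangle\geq\int\left(E_U^{(\nu(x))}-\epsilon_R\right)|\phi(x)|^2\,dx\,,
\qquad \epsilon_R=M\left(\frac2R+\frac{\pi^2}{R^2}\right).
\]
\end{prop}

\begin{proof}
Let $\alpha:\R^3\to[0,\pi/2]$ equal $0$ for $|y|\leq R/2$, equal $\pi/2$ for $|y|\geq R$, and be linear in $|y|$ in between. For $S\subset\{1,\ldots,M\}$ set
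\[
\Lambda_S(x)=\prod_{j\in S}\cos\alpha(x_j)\prod_{j\notin S}\sin\alpha(x_j)\,.
\]
From $\cos^2+\sin^2=1$ we get
\[
\sum_S\Lambda_S^2=1
\qquad\text{and}\qquad
\sum_S|\nabla\Lambda_S|^2=\sum_{j=1}^M|\nabla\alpha(x_j)|^2\leq\frac{M\pi^2}{R^2}\,.
\]
The function $\Lambda_S\phi$ is anti-symmetric in the variables $x_j$ with $j\in S$, so the terms of $H_U^{(M)}$ involving only these variables contribute at least $E_U^{(|S|)}$. The remaining terms are non-negative, except for the attractions $-1/|x_j|$ with $j\notin S$, each of which is at least $-2/R$ where $\Lambda_S\neq0$. Hence
\[
\langle\Lambda_S\phi|H_U^{(M)}|\Lambda_S\phi\rangle\geq\int\left(E_U^{(|S|)}-\frac{2M}R\right)\Lambda_S^2|\phi|^2\,dx\,.
\]
Where $\Lambda_S(x)\neq0$ we have $|S|\leq\nu(x)$, and so $E_U^{(|S|)}\geq E_U^{(\nu(x))}$ by \eqref{eq:mono}. Summing over $S$ and using \eqref{eq:ims} with $f=\Lambda_S$ gives the claim.
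\end{proof}

\section{Proof of Lemma \ref{opineq}}\label{sec:opineq}

The error $\epsilon_R$ in Proposition \ref{count} is a constant, whereas the repulsion we are after decays like $1/|x_N|$. We overcome this by applying the proposition only to a fraction of $H_U^{(N-1)}$ of order $1/|x_N|$. The error is then multiplied by the same fraction.

\begin{proof}[Proof of Lemma \ref{opineq}]
Take $M=N-1$ in Proposition \ref{count}, and fix $R$ so large that
\begin{equation}\label{eq:R}
R\geq\frac{1+\delta}{\theta}
\qquad\text{and}\qquad
(1+\delta)\,\frac{\epsilon_R}{\theta}\leq\frac\delta2\,.
\end{equation}
Let $\chi$ be the characteristic function of the set $\{\nu\leq N-K-1\}$ in $\R^{3(N-1)}$. By \eqref{eq:mono} and the second assumption in \eqref{eq:ass}, we have $E_U^{(\nu)}\geq E_U^{(N-1)}+\theta\chi$. Since $H_U^{(N-1)}-E_U^{(N-1)}$ is non-negative on anti-symmetric functions, Proposition \ref{count} shows that there, for every $0\leq t\leq1$,
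\begin{equation}\label{eq:fraction}
H_U^{(N-1)}-E_U^{(N-1)}\geq t\left(H_U^{(N-1)}-E_U^{(N-1)}\right)\geq t\,(\theta\chi-\epsilon_R)\,.
\end{equation}

Now fix the position $y\in\R^3$ of the last electron. Where $\chi=0$, at least $N-K$ of the points $x_1,\ldots,x_{N-1}$ lie within distance $R$ of the origin, and hence within distance $|y|+R$ of $y$. The first assumption in \eqref{eq:ass} gives $U(N-K)\geq1+\delta$, so
\begin{equation}\label{eq:repulsion}
\sum_{j=1}^{N-1}\frac U{|x_j-y|}\geq\frac{1+\delta}{|y|+R}\,(1-\chi)\,.
\end{equation}
We add \eqref{eq:fraction} and \eqref{eq:repulsion} with the choice
\[
t=\frac{1+\delta}{\theta\,(|y|+R)}\,,
\]
which is at most $1$ by \eqref{eq:R}. The terms containing $\chi$ cancel, and \eqref{eq:R} leaves
\[
H_U^{(N-1)}-E_U^{(N-1)}+\sum_{j=1}^{N-1}\frac U{|x_j-y|}
\geq\frac{1+\delta}{|y|+R}\left(1-\frac{\epsilon_R}\theta\right)
\geq\frac{1+\delta/2}{|y|+R}\,.
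\]
If $\phi\in H^1(\R^{3N})$ is anti-symmetric in its first $N-1$ variables, this inequality applies to $\phi(\,\cdot\,,y)$ for almost every $y$. Integrating over $y=x_N$ and adding $p_N^2-|x_N|^{-1}$ to both sides, we obtain \eqref{eq:opineq}.
\end{proof}

\begin{remark}
The constants are explicit. Assumption \eqref{eq:ass} forces $\theta\leq-E_U^{(N-1)}\leq N/4$. For $\delta\leq1$ the radius $R=12N/(\theta\delta)$ is therefore at least $48$, so that $\epsilon_R\leq3N/R=\theta\delta/4$ and \eqref{eq:R} holds. By \eqref{eq:moment}, the mean distance of an electron from the nucleus is then at most $48N/(\theta\delta^2)$.
\end{remark}

\end{document}
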